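\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Hw}{\mathcal{H}\omega}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\nil}{\langle\,\rangle}

\title{A Short Proof that $\Hw$ is $\Pi^1_1$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Intrigila and Statman proved Barendregt's conjecture that the
$\lambda$-theory $\Hw$, generated by the $\omega$-rule and the equality
of all unsolvable terms, is $\Pi^1_1$-complete. We give a short proof.
It uses no normal forms for derivations and no ordinal assignment.
Their place is taken by a context lemma for terms applied to infinitely
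many arguments.
\end{abstract}

\section{Introduction}

The $\omega$-rule infers that two terms are equal from their agreement
on every closed argument. It thus lets an equational calculus draw
universal conclusions, at the price of infinitely many premises, and one
wants to know how complicated its consequences can be.

Barendregt considered this question for the theory $\mathcal{H}$, which
equates the unsolvable terms. He associated with each recursive tree an
equation which is provable in $\Hw$ if the tree is well founded, and he
conjectured that $\Hw$ is $\Pi^1_1$-complete (\cite{Ba84}, 17.4.14 and
17.4.15). The difficulty is to show that an equation is \emph{not}
provable. Intrigila and Statman overcame it in \cite{IS06}, building on
\cite{IS04}. They put the infinite derivations into a normal form,
measure them by ordinals, transform them into \emph{cascaded proofs},
and analyse these by a second transfinite induction. With related
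methods they obtained the same result for the $\omega$-rule over pure
$\beta$-conversion \cite{IS09}. We know of no earlier proof for $\Hw$
that avoids such an analysis of derivations.

Here we prove the theorem of \cite{IS06} by exhibiting an invariant of
provable equality. We run a term on an infinite list of arguments and
ask whether the run enters a certain set of states, called a \emph{trap}.
The $\omega$-rule preserves the answer because the list always has a
first element. Substitution of equals preserves it by an induction on
the finite number of steps needed to enter the trap. An infinite branch
of a tree then provides a trap which is entered by just one side of the
corresponding equation.

Several ingredients are borrowed. The machine is Krivine's \cite{Kr07},
and testing terms against a set of its states recalls the poles of his
classical realizability \cite{Kr09}. The induction is that of Milner's
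context lemma \cite{Mi77}; its counterpart in \cite{IS06} is the
simulation of reductions used to build cascaded proofs. Absorbing
$\eta$-expansions into infinitely many arguments goes back to Nakajima
\cite{Na75}. Our terms are a variant of Barendregt's, and, like
\cite{IS06}, we use the textbook properties of the theory
$\mathcal{H}^*$. No result of \cite{IS04,IS06,IS09} is used.

\section{The Systems $\Hw$ and $\mathcal{H}^*$}

Our general reference is \cite{Ba84}. We write $\equiv$ for syntactic
identity, $[V/x]U$ for substitution, and $UV^{\sim k}$ for $U$ applied to
$k$ copies of $V$. Numerals are Church numerals,
$\mathbf{I}\equiv\lambda x.x$ and
$\Om\equiv(\lambda x.xx)(\lambda x.xx)$. The letters $C,M,N,P,Q$ stand
for \emph{closed} terms, and $U,V,X,Y,Z$ for arbitrary terms.

A term is solvable iff it has a head normal form (hnf), iff its head
reduction terminates. If $U$ is unsolvable, so are $UV$, $\lambda x.U$
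and $[V/x]U$ (\cite{Ba84}, Section 8.3). By the Church--Rosser theorem,
all hnfs of a term have the same head variable, the same numbers of
initial abstractions and of arguments, and $\beta$-convertible
arguments.

\begin{defi}\label{Hw}
Equality in $\Hw$, written $=_\omega$, is the least congruence on terms
which contains $=_\beta$, relates every closed unsolvable term to $\Om$,
and is closed under the \emph{$\omega$-rule}: if $UP=_\omega VP$ for all
closed $P$, then $U=_\omega V$.
\end{defi}

We write $U\approx V$ for equality in $\mathcal{H}^*$. This means that a
context makes $U$ solvable iff it makes $V$ solvable. We need the
following classical properties.

\begin{fact}\label{Hstar}\hfill
\begin{enumerate}[\rm(1)]
\item The relation $\approx$ is a congruence containing $=_\beta$, and
hence is compatible with substitution. It relates all unsolvable terms.
\item If $MP\approx NP$ for all closed $P$, then $M\approx N$.
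\item If $U\approx xX_1\cdots X_l$, then for some $m\ge0$ and fresh
variables $z_1,\dots,z_m$,
\[
U=_\beta\lambda z_1\ldots z_m.\,xY_1\cdots Y_lZ_1\cdots Z_m,
\quad\text{with } Y_i\approx X_i \text{ and } Z_j\approx z_j .
\]
\end{enumerate}
\end{fact}

For (1) and (2) see \cite{Ba84}, Section 16.2 and Theorem 17.2.8(i).
Item (3) is the theorem of Hyland and Wadsworth that $\approx$ is
equality of B\"ohm trees up to possibly infinite $\eta$-expansion
(\cite{Ba84}, Theorem 16.2.7), read at the root of the trees.

\section{Processes}

\begin{defi}
A \emph{process} is an infinite sequence $U_0\cdot U_1\cdot U_2\cdots$ of
terms, its \emph{entries}. It is \emph{closed} if all its entries are
closed. Processes are denoted by $p,q,\pi,\rho$, and they are rewritten
at the left end by the two rules
\[
(UV)\cdot\pi\ \succ\ U\cdot V\cdot\pi,
\qquad\qquad
(\lambda x.U)\cdot V\cdot\pi\ \succ\ ([V/x]U)\cdot\pi .
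\]
We write $\succ^*$ for zero or more steps and $\succ^+$ for one or more.
Substitution and $\approx$ are extended to processes entry by entry. A
\emph{subterm} of a process is a subterm of one of its entries.
\end{defi}

A process has exactly one successor, unless its first entry is a
variable. Steps are preserved by substitution and create no free
variables. Moreover, a finite run affects only finitely many entries: if
$p\succ^*q$, then we can write
\begin{equation}\label{finite}
p=U_0\cdot\ldots\cdot U_k\cdot\pi,\quad
q=X_0\cdot\ldots\cdot X_l\cdot\pi,\quad\text{with}\quad
U_0U_1\cdots U_k=_\beta X_0X_1\cdots X_l .
\end{equation}

Call $U_0\cdot U_1\cdots$ \emph{solvable} if all its \emph{initial
applications} $U_0U_1\cdots U_k$ are solvable. It suffices that
infinitely many of them are. So by \eqref{finite}, if $p\succ^*q$, then
$p$ is solvable iff $q$ is.

\begin{lem}\label{head}
If $U_0U_1\cdots U_k=_\beta xX_1\cdots X_l$, then
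$U_0\cdot\ldots\cdot U_k\cdot\pi\succ^*
x\cdot X'_1\cdot\ldots\cdot X'_l\cdot\pi$ for some $X'_i=_\beta X_i$.
\end{lem}

\begin{proof}
The head reduction of $U_0U_1\cdots U_k$ ends in a term $xX'_1\cdots X'_l$
with $X'_i=_\beta X_i$, so it never passes through an abstraction. The
rules carry out this reduction on the application formed by the entries
in front of $\pi$. Indeed, the first rule leaves that application
unchanged and can be used only finitely often in succession, and the
second contracts its head redex.
\end{proof}

\begin{lem}\label{transfer}
If $p\approx p'$ and $p\succ^*x\cdot\rho$, then $p'\succ^*x\cdot\rho'$
for some $\rho'\approx\rho$.
\end{lem}

\begin{proof}
Let $p=U_0\cdot U_1\cdots$ and $p'=V_0\cdot V_1\cdots$. By
\eqref{finite}, for some $k$ we have
\[
\rho=X_1\cdot\ldots\cdot X_l\cdot U_{k+1}\cdot U_{k+2}\cdots
\quad\text{and}\quad
V_0\cdots V_k\approx U_0\cdots U_k=_\beta xX_1\cdots X_l .
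\]
Take the hnf of $V_0\cdots V_k$ given by Fact~\ref{Hstar}(3), and apply
it to $V_{k+1},\dots,V_{k+m}$. We get
\[
V_0\cdots V_{k+m}=_\beta xY'_1\cdots Y'_lZ'_1\cdots Z'_m,
\quad\text{with } Y'_i\approx X_i \text{ and }
Z'_j\approx V_{k+j}\approx U_{k+j}.
\]
Now use Lemma~\ref{head}.
\end{proof}

\section{An Invariant of $\Hw$}

\begin{defi}
A set $\K$ of closed processes is a \emph{trap} if, for every $p\in\K$:
\begin{enumerate}[(T1)]
\item every closed process $q\approx p$ belongs to $\K$;
\item $p$ is solvable;
\item $p\succ^+q$ for some $q\in\K$.
\end{enumerate}
A process $p$ \emph{enters} $\K$ if $p\succ^*q$ for some $q\in\K$.
\end{defi}

Fix a trap $\K$. Since successors are unique, (T3) gives:
\begin{equation}\label{step}
\text{if $p\succ q$, then $p$ enters $\K$ iff $q$ enters $\K$.}
\end{equation}
For closed terms, write $M\simeq N$ if $M\approx N$ and, for every closed
process $\pi$,
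\[
M\cdot\pi \text{ enters } \K\iff N\cdot\pi \text{ enters } \K .
\]
This is an equivalence relation.

\begin{lem}[Context Lemma]\label{context}
Let $M\simeq N$, and let $p$ be a process with no free variable other
than $z$. If $[M/z]p$ enters $\K$, then so does $[N/z]p$.
\end{lem}

\begin{proof}
We use induction on the number $n$ of steps in which $[M/z]p$ enters
$\K$, for all $p$ at once.

\medskip\noindent\textbf{Case 1.} The first entry of $p$ is not the
variable $z$. If $n=0$, then $[N/z]p\approx[M/z]p\in\K$ and (T1)
applies. If $n>0$, let $q$ be the successor of $p$. Then
$[M/z]p\succ[M/z]q$ and $[N/z]p\succ[N/z]q$, and the induction
hypothesis applies to $q$.

\medskip\noindent\textbf{Case 2.} $p=z\cdot\pi$. Put $p'=M\cdot\pi$, so
that $[M/z]p'=[M/z]p$. Case 1 applies to $p'$, with the same $n$, and
shows that $M\cdot[N/z]\pi$ enters $\K$. Since $M\simeq N$, so does
$N\cdot[N/z]\pi$, which is $[N/z]p$.
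\end{proof}

\begin{thm}\label{invariant}
If $M=_\omega N$, then $M\simeq N$.
\end{thm}

\begin{proof}
The relation $\simeq$ has the four properties below. In each of them
the condition on $\approx$ holds by Fact~\ref{Hstar}(1,2), so we check
only the condition on $\K$.
\begin{enumerate}[(a)]
\item \emph{$(\lambda x.U)P\simeq[P/x]U$ if $\lambda x.U$ is closed.}
Apply \eqref{step} twice.
\item \emph{$P\simeq\Om$ if $P$ is unsolvable.} By (T2), only solvable
processes enter $\K$. Hence neither $P\cdot\pi$ nor $\Om\cdot\pi$ does.
\item \emph{If $P\simeq P'$, then $PQ\simeq P'Q$ and $QP\simeq QP'$.}
Apply Lemma~\ref{context}, in both directions, to $(zQ)\cdot\pi$ and to
$(Qz)\cdot\pi$.
\item \emph{If $PQ\simeq P'Q$ for all closed $Q$, then $P\simeq P'$.}
Every closed process has the form $Q\cdot\pi$. By \eqref{step},
$P\cdot Q\cdot\pi$ enters $\K$ iff $(PQ)\cdot\pi$ does, and likewise for
$P'$.
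\end{enumerate}
Extend $\simeq$ to open terms by requiring $U\theta\simeq V\theta$ for
every substitution $\theta$ of closed terms for all variables. By (a),
(c) and (d), the extension contains the $\beta$-axiom, is compatible
with application, and is closed under the $\omega$-rule. It is also
compatible with abstraction: if $U\simeq V$, then (a) gives
$((\lambda x.U)\theta)Q\simeq((\lambda x.V)\theta)Q$ for all $\theta$
and $Q$, and (d) applies. Together with (b), these are all the closure
conditions of Definition~\ref{Hw}.
\end{proof}

\section{A Variant of Barendregt's Construction}

A \emph{tree} is a set of finite sequences of natural numbers closed
under initial segments. We write $s*n$ for $s$ extended by $n$, and
$\bar f(k)$ for $\langle f(0),\dots,f(k-1)\rangle$. An \emph{infinite
branch} of $T$ is a function $f$ with $\bar f(k)\in T$ for all $k$, and
$T$ is \emph{well founded} if it has none.

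Fix an effective coding of the pairs $(s,n)$, and let $\code{s,n}$ be the
numeral of the code. Let $T$ be a recursive tree. As recursive functions
are $\lambda$-definable, there are closed terms $A$, $B$, $D$ with
\[
A\code{s,n}=_\beta\code{s*n,0},\qquad
B\code{s,n}=_\beta\code{s,n+1},\qquad
D\code{s,n}=_\beta
\begin{cases}\mathbf{I}&\text{if } s\in T,\\
\Om&\text{otherwise.}\end{cases}
\]
Define
\begin{gather*}
G\equiv\lambda wcty.\;Dt\,\Bigl(y\;\bigl(wwc(At)\bigr)\,
\bigl(wwc(Bt)(y\Om)\bigr)\Bigr),\\
M_T\equiv\lambda c.\,GGc\,\code{\nil,0},\qquad\qquad
N_T\equiv\lambda c.\,GG\Om\,\code{\nil,0}.
\end{gather*}
The parameter $c$ is passed to every recursive call and is never
inspected. This device, and that of applying $y$ to more and more copies
of $\Om$, come from Section 17.4 of \cite{Ba84}.

If $s\notin T$, then $GGC\code{s,n}$ is unsolvable. If $s\in T$, then
\begin{equation}\label{unfold}
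GGC\code{s,n}=_\beta\lambda y.\;y\,\bigl(GGC\code{s*n,0}\bigr)\,
\bigl(GGC\code{s,n+1}(y\Om)\bigr).
\end{equation}
The well-founded case is essentially Barendregt's argument.

\begin{thm}\label{wf}
If $T$ is well founded, then $M_T=_\omega N_T$.
\end{thm}

\begin{proof}
By the $\omega$-rule, it suffices to fix a closed $C$ and to prove
$GGC\code{s,0}=_\omega GG\Om\code{s,0}$ for all $s$. If $s\notin T$, both
sides are unsolvable. For $s\in T$ we use induction on $T$, so we may
assume the equation for every $s*n$. We claim that, for all $n$ and all
closed $P$,
\[
GGC\code{s,n}P=_\omega GG\Om\code{s,n}P .
\]
The case $n=0$ and the $\omega$-rule then give the equation for $s$.

For every closed $P$, some $P\Om^{\sim k}$ is unsolvable: if $P$ has a
hnf, take for $k$ its number of initial abstractions. We prove the claim
by induction on the least such $k$, for all $n$ at once. If $k=0$, both
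sides are unsolvable by \eqref{unfold}. If $k>0$, use \eqref{unfold} to
write each side as $P$ applied to two arguments. The first arguments are
equal by the assumption on $s*n$. The second arguments are equal by the
claim for $n+1$ and $P\Om$.
\end{proof}

For the converse, we supply arguments that steer the recursion along an
infinite branch. A \emph{selector} is a term $\lambda x_0\ldots x_r.x_i$
with $i\le r$. As usual in B\"ohm-out arguments, we use the terms
\[
\mathbf{S}_{m,i}\equiv\lambda x_0\ldots x_{m+1}.\,x_i,\qquad\qquad
\mathbf{P}_m\equiv\lambda x_0\ldots x_{m+1}u.\,ux_0\cdots x_{m+1}.
\]

\begin{lem}\label{branch}
If $T$ has an infinite branch, then there are closed processes
$\rho_0,\rho_1,\dots$, with $\rho_0$ beginning with $\code{\nil,0}$,
such that:
\begin{enumerate}[\rm(1)]
\item $G\cdot w\cdot c\cdot\rho_j\succ^+w\cdot w\cdot c\cdot\rho_{j+1}$
for all $j$, where $w$ and $c$ are distinct variables;
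\item $G\cdot G\cdot C\cdot\rho_j$ is solvable for all $j$ and all
closed $C$;
\item there is a closed $C$ such that none of the processes
$G\cdot G\cdot\Om\cdot\rho_j$ has a closed subterm $M\approx C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N=_\beta\code{s,n}$ with $s\in T$, let $n\le m$, and put
\[
P\equiv\mathbf{P}_m\Om^{\sim n},\qquad X\equiv wwc(AN),\qquad
Y\equiv wwc(BN)(P\Om).
\]
For a fresh $x$ we have $DNx=_\beta x$, so
$D\cdot N\cdot x\cdot\pi\succ^*x\cdot\pi$ by Lemma~\ref{head}.
Substituting $PXY$ for $x$ gives the middle part of the run
\[
G\cdot w\cdot c\cdot N\cdot P\cdot\pi
\ \succ^+\ D\cdot N\cdot(PXY)\cdot\pi
\ \succ^*\ (PXY)\cdot\pi
\ \succ^*\ P\cdot X\cdot Y\cdot\pi .
\]
Here $\mathbf{P}_m$ receives $X$ as $x_n$ and $Y$ as $x_{n+1}$. It then
takes $m-n$ further arguments, after which a selector can return either
of them. For $n<m$, let $\sigma_{m,n}$ be the list of $m-n$ copies of
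$\Om$ followed by $\mathbf{S}_{m,n+1}$, which returns $Y$. Let
$\sigma_{m,m}$ consist of $\mathbf{S}_{m,m}$ alone, which returns $X$.
Thus
\begin{equation}\label{round}
G\cdot w\cdot c\cdot N\cdot P\cdot\sigma_{m,n}\cdot\pi\ \succ^+\
\begin{cases}
w\cdot w\cdot c\cdot(BN)\cdot(P\Om)\cdot\pi&\text{if } n<m,\\
w\cdot w\cdot c\cdot(AN)\cdot\pi&\text{if } n=m.
\end{cases}
\end{equation}

Let $f$ be an infinite branch, and let $b_m$ be the list
$\mathbf{P}_m\cdot\sigma_{m,0}\cdot\ldots\cdot\sigma_{m,m}$. For
$k\ge0$, $m=f(k)$ and $n\le m$, put
\[
\rho_{k,n}=N_{k,n}\cdot(\mathbf{P}_m\Om^{\sim n})\cdot
\sigma_{m,n}\cdot\ldots\cdot\sigma_{m,m}\cdot
b_{f(k+1)}\cdot b_{f(k+2)}\cdots,
\]
where $N_{0,0}\equiv\code{\nil,0}$, $N_{k,n+1}\equiv BN_{k,n}$ and
$N_{k+1,0}\equiv AN_{k,f(k)}$. Then
$N_{k,n}=_\beta\code{\bar f(k),n}$. List the $\rho_{k,n}$ in
lexicographic order as $\rho_0,\rho_1,\dots$. Now (1) is an instance of
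\eqref{round}.

\medskip
(2) Substitute $G$ for $w$ and $C$ for $c$ in (1). All the processes
$G\cdot G\cdot C\cdot\rho_j$ lie on one run, so it suffices to consider
\[
G\cdot G\cdot C\cdot\rho_0=
G\cdot G\cdot C\cdot N_{0,0}\cdot b_{f(0)}\cdot b_{f(1)}\cdots .
\]
Its run arrives at $G\cdot G\cdot C\cdot N_{k,0}\cdot b_{f(k)}\cdots$
without touching the entries from $b_{f(k)}$ on. So its initial
application ending just before $b_{f(k)}$ is $\beta$-convertible to
$GGC\code{\bar f(k),0}$, which is solvable by \eqref{unfold}. This holds
for every $k$.

\medskip
(3) We find $C$ among the terms $C_r\equiv\lambda x.x\Om^{\sim r}$ with
$r\ge1$. If $M\approx C_r$, then by Fact~\ref{Hstar}(3) the hnfs of $Mx$
have head variable $x$ and exactly $r$ more arguments than initial
abstractions. So each closed subterm $M$ rules out at most one value of
$r$. By the definition of $\rho_{k,n}$, every closed subterm $M$ of the
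processes in question is of one of the following kinds.
\begin{enumerate}[$\bullet$]
\item A subterm of $G$. This covers the subterms of $A$, $B$ and $\Om$.
\item A selector, or a term $\beta$-convertible to a numeral. Then a hnf
of $Mx$ has no more arguments than initial abstractions.
\item A term $\mathbf{P}_m\Om^{\sim n}$ with $n\le m$. Then the head
variable of a hnf of $Mx$ is bound.
\end{enumerate}
Only terms of the first kind can rule out a value of $r$, and there are
finitely many of them.
\end{proof}

\begin{thm}\label{illf}
If $T$ is not well founded, then $M_T\neq_\omega N_T$.
\end{thm}

\begin{proof}
Take the $\rho_j$ from Lemma~\ref{branch}, and $C$ from its part (3). Let
\[
\K=\{\,p \text{ closed}\mid p\approx G\cdot G\cdot C\cdot\rho_j
\text{ for some } j\,\}.
\]
We claim that $\K$ is a trap, and that every process on a run starting
in $\K$ has a closed subterm $\approx C$.

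Condition (T1) is clear, and (T2) follows from Lemma~\ref{branch}(2),
since $\approx$ preserves solvability. Let
$p=P\cdot Q\cdot C'\cdot\pi\in\K$, so that $P\approx G$, $Q\approx G$,
$C'\approx C$ and $\pi\approx\rho_j$ for some $j$. Then
$P\cdot w\cdot c\cdot\pi\approx G\cdot w\cdot c\cdot\rho_j$. By
Lemma~\ref{branch}(1) and Lemma~\ref{transfer},
\begin{equation}\label{open}
P\cdot w\cdot c\cdot\pi\ \succ^+\ w\cdot U\cdot V\cdot\pi',
\quad\text{with } U\approx w,\ V\approx c,\ \pi'\approx\rho_{j+1}.
\end{equation}
There is at least one step because $P$ is closed. Substituting $Q$ for
$w$ and $C'$ for $c$, we get a run $p\succ^+q$ with $q$ closed and
\[
q\approx Q\cdot Q\cdot C'\cdot\rho_{j+1}\approx
G\cdot G\cdot C\cdot\rho_{j+1}.
\]
So $q\in\K$, which proves (T3). Furthermore, $c$ is free in $V$, since by
Fact~\ref{Hstar}(3) it is the head variable of the hnfs of $V$. Steps
create no free variables, so $c$ is free in every process of the run
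\eqref{open}. Hence $C'$ is a subterm of every process from $p$ to $q$.
Repeating the argument from $q$ onwards proves the claim.

Write $\rho_0=\code{\nil,0}\cdot\pi_0$. Then
\[
M_T\cdot C\cdot\pi_0\ \succ^*\ G\cdot G\cdot C\cdot\rho_0\in\K,
\]
whereas Lemma~\ref{branch}(1) gives
\[
N_T\cdot C\cdot\pi_0\ \succ^*\ G\cdot G\cdot\Om\cdot\rho_0
\ \succ^+\ G\cdot G\cdot\Om\cdot\rho_1\ \succ^+\ \cdots .
\]
If this second run entered $\K$, then by the claim some
$G\cdot G\cdot\Om\cdot\rho_j$ would have a closed subterm $\approx C$,
contrary to the choice of $C$. So $M_T\not\simeq N_T$, and
Theorem~\ref{invariant} gives $M_T\neq_\omega N_T$.
\end{proof}

\begin{cor}[Intrigila and Statman \cite{IS06}]
The set of pairs $(M,N)$ of closed terms with $M=_\omega N$ is
$\Pi^1_1$-complete under many-one reductions.
\end{cor}

\begin{proof}
We have $M=_\omega N$ iff $(M,N)$ belongs to every relation satisfying
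the closure conditions of Definition~\ref{Hw}. These conditions are
arithmetical in the relation, so the set is $\Pi^1_1$.

Conversely, let $E$ be a $\Pi^1_1$ set of numbers. By Kleene's normal
form theorem (\cite{Ro67}, Chapter 16), there are trees $T_e$ such that
``$s\in T_e$'' is recursive in $e$ and $s$, and $e\in E$ iff $T_e$ is
well founded. The term $D$ for $T_e$ can be taken to be one fixed closed
term applied to the numeral of $e$. So the map
$e\mapsto(M_{T_e},N_{T_e})$ is recursive. By Theorems~\ref{wf} and
\ref{illf}, $e\in E$ iff $M_{T_e}=_\omega N_{T_e}$.
\end{proof}

\end{document}
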